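\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\der}{d}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Special values via torsion points]{Special values of nearly holomorphic Drinfeld modular forms via torsion points}
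\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nearly holomorphic modular forms, Drinfeld modular forms, complex multiplication, algebraic independence}
\subjclass[2020]{Primary 11F52; Secondary 11G09, 11J93}

\begin{abstract}
We give a short proof of the theorem of Chen and Gezmi\c{s} that the non-zero values of an arithmetic nearly holomorphic Drinfeld modular form of positive weight at CM points are algebraically independent exactly when the CM fields are distinct. Lagrange interpolation expresses each such value through the coefficients and two torsion points of a CM Drinfeld module. This identifies both the period and the class field attached to the value. We also deduce the independence of CM periods, which earlier proofs draw from the theory of motivic Galois groups, from the eigenvalues of one Frobenius element and the criterion of Anderson, Brownawell and Papanikolas.
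\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical setting and motivation}
The Maass-Shimura operators turn an elliptic modular form into a nearly holomorphic one, that is, into a modular polynomial in $1/(z-\bar z)$ with holomorphic coefficients. Shimura proved that such forms behave at CM points just as holomorphic forms do. If the Fourier coefficients are algebraic, then the value is an algebraic multiple of a power of a normalized CM period. If they are cyclotomic, then quotients of weight zero take their values in class fields (see \cite{Shi75} and \cite[\S12]{Shi07}).

Building on a $p$-adic construction of Franc \cite{Fra11}, Chen and Gezmi\c{s} \cite{CG23} carried this theory over to Drinfeld modular forms. In that setting they could also decide when the values at several CM points are algebraically independent. The purpose of this paper is to give a simpler proof of their theorem.

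\subsection{Nearly holomorphic Drinfeld modular forms}\label{S:def}
Let $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$. Let $\CI$ be the completed algebraic closure of $K_\infty$, and let $\oK$ be the algebraic closure of $K$ in $\CI$. For $z$ in $\Omega:=\CI\setminus K_\infty$, write $|z|_i$ for the distance from $z$ to $K_\infty$. Let $C$ be the Carlitz module, with exponential $\exp_C$ and period $\tpi$. For monic $N\in A$, put
\[
u_N(z):=\exp_C(\tpi z/N)^{-1},\qquad K_N:=K(\exp_C(\tpi/N)).
\]
Let $\Gamma(1):=\GL_2(A)$, and let $\Gamma(N)$ be the kernel of reduction modulo $N$. For a congruence subgroup $\Gamma$, let $m_\Gamma$ be the monic generator of the largest ideal of $A$ whose translations all belong to $\Gamma$.

Fix a field $M$ with $\overline{\FF}_q((1/\theta))\subseteq M\subseteq\CI$, and a continuous $K_\infty$-automorphism $\psi$ of $M$ which is the $q$-th power map on $\overline{\FF}_q$. Put $\Omega^\psi(M):=\{z\in M\mid\psi(z)\ne z\}$. Following \cite{CG23}, \textit{a nearly holomorphic Drinfeld modular form of weight $k$ and type $m$ for $\Gamma$} is a function
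\[
F(z)=\sum_{i=0}^r\frac{f_i(z)}{(\tpi z-\tpi\psi(z))^i},\qquad z\in\Omega^\psi(M),
\]
with each $f_i$ holomorphic on $\Omega$, which satisfies two conditions.
\begin{itemize}
\item[(i)] For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, we have $\det(\gamma)^m(cz+d)^{-k}F(\gamma z)=F(z)$.
\item[(ii)] For any $\gamma\in\Gamma(1)$ and for $|z|_i$ large, the left hand side of (i) is a polynomial in $(\tpi z-\tpi\psi(z))^{-1}$ whose coefficients are convergent power series in $u_{m_{\gamma^{-1}\Gamma\gamma}}$.
\end{itemize}
By Lemma \ref{L:identity}, the $f_i$ are then unique and have power series expansions in $u_{m_\Gamma}$. We say that $F$ is \textit{defined over} a field $K\subseteq H\subseteq\CI$ if these expansions have coefficients in $H$. Drinfeld modular forms are the case $r=0$.

For holomorphic $f$, define the hyperderivatives $\der^nf$ by $f(z+T/\tpi)=\sum_{n\ge0}(\der^nf)(z)T^n$. \textit{The Maass-Shimura operators} are
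\begin{equation}\label{E:MS}
(\delta_k^rf)(z):=\sum_{i=0}^r\binom{k+r-1}{i}\frac{(\der^{r-i}f)(z)}{(\tpi z-\tpi\psi(z))^i}.
\end{equation}

\subsection{Special values at CM points}
A point $\alpha\in\Omega$ is \textit{a CM point} if $K(\alpha)$ is a separable quadratic extension of $K$. We call $K(\alpha)$ its \textit{CM field} and denote conjugation over $K$ by a bar. If $\alpha\in\Omega^\psi(M)$, then necessarily $\psi(\alpha)=\bar\alpha$, so that
\begin{equation}\label{E:value}
F(\alpha)=\sum_{i=0}^r\frac{f_i(\alpha)}{(\tpi\alpha-\tpi\bar\alpha)^i}.
\end{equation}
The right hand side does not involve $\psi$, and we use it to define $F(\alpha)$ at every CM point. This is the value which \cite{CG23} obtains by adapting $M$ and $\psi$ to $\alpha$.

\textit{A CM period of $\alpha$} is an element $\omega\in\CI^\times$ such that the Drinfeld module with lattice $\omega(A\alpha+A)$ is defined over $\oK$. The main theorem combines Theorem 1.5.4 and Corollary 6.3.4 of \cite{CG23}.

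\begin{theorem}\label{T:main}
Let $F$ be a nearly holomorphic Drinfeld modular form of weight $k$ for a congruence subgroup, defined over $\oK$. Let $\alpha_1,\dots,\alpha_\ell$ be CM points with CM periods $\omega_1,\dots,\omega_\ell$.
\begin{itemize}
\item[(i)] For each $i$, we have $F(\alpha_i)\in\oK\cdot(\omega_i/\tpi)^k$.
\item[(ii)] Suppose that $k>0$ and that no $F(\alpha_i)$ is zero. Then $F(\alpha_1),\dots,F(\alpha_\ell)$ are algebraically independent over $\oK$ precisely when $K(\alpha_i)\neq K(\alpha_j)$ for all $i\ne j$.
\end{itemize}
In particular, if $f$ is a Drinfeld modular form of weight $k$ defined over $\oK$, then both statements hold for $\delta_k^rf$, with $k+2r$ in place of $k$.
\end{theorem}

Positivity of the weight is implicit in \cite{CG23}, and the form $F=1$ shows that it is needed. Our argument keeps track of fields of definition, so a few more lines give \cite[Thm.~1.5.1]{CG23} as well. The abelian extension $L_N$ of $L$ appearing below is defined in \S\ref{S:forms}.

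\begin{theorem}\label{T:class}
Let $F_1$ and $F_2$ be nearly holomorphic Drinfeld modular forms of the same weight, defined over some $K_{N'}$. Let $\alpha$ be a CM point with CM field $L$, and suppose that $F_2(\alpha)\ne0$. Then, for some $N$, the quotient $F_1(\alpha)/F_2(\alpha)$ lies in the abelian extension $K_NL_N$ of $L$.
\end{theorem}

\begin{remark}
The proof in \cite{CG23}, whose strategy Gezmi\c{s} and Venkata \cite{GV25} follow to extend part (i) to general coefficient rings, compares with ours as follows.
\begin{enumerate}
\item There, one shows in turn that $\psi$ is not meromorphic, that an identity theorem holds on $\Omega^\psi(M)$, and that $\psi$ is transcendental over the meromorphic functions. We only use that $z-\psi(z)$ is constant on cosets of $K_\infty$.
\item There, the structure theorem and the equivariance of $\delta_k^r$ rest on binomial identities, and the special values are reached through quasi-modular forms. Here each of the two facts is a change of variable, and no theory of quasi-modular forms is needed.
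\item There, CM values are controlled by the function field of the modular curve of level $N$. Here they are controlled by the interpolation formula \eqref{E:Lagrange}.
\item There, part (ii) is obtained by quoting a theorem of Chang \cite[Thm.~2.2.2]{Cha12} on periods. That theorem, like its extension to higher rank in \cite{CG25}, is proved by computing a Tannakian Galois group. We prove it directly from the general linear independence criterion of \cite{ABP04}.
\end{enumerate}
No result of \cite{CG23}, \cite{GV25}, \cite{Cha12} or \cite{CG25} is used below.
\end{remark}

\begin{remark}
Several ideas come from elsewhere. The function $E_2$ and the statements of \S3 are due to Chen and Gezmi\c{s}. Lemma \ref{L:Shimura} is Shimura's device \cite[Lem.~12.3]{Shi07}, which they also use. The series in Lemma \ref{L:MS} imitates the classical Taylor expansion of a modular form \cite[\S5]{Zag08}. Proposition \ref{P:Lagrange} is a polynomial version of the fact that torsion points generate modular function fields \cite[Chap.~VII]{Gek86}; a related integrality statement appears in \cite[\S3]{CG25}. The Galois action on Anderson generating functions was used for transcendence by Chang and Papanikolas \cite{CP12} (see also \cite{MN26}). Our use of a single Frobenius element is in the spirit of Serre's Frobenius tori.
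\end{remark}

\subsection{Outline of the paper}
Standard facts are collected in \S2. In \S3, we treat nearly holomorphic forms and Maass-Shimura operators by means of functions of two variables. In \S4, we establish the interpolation formula and deduce Theorems \ref{T:main} and \ref{T:class}. Appendix A contains the proof of Chang's theorem on periods.

\section{Preliminaries and Background}
The material recalled in this section can be found in \cite[Chap.~4]{Gos96} and \cite[\S\S5, 6, 8]{Gek88}, unless another source is given. From now on, $N\in A$ is monic of positive degree, and $H$ is a field between $K$ and $\CI$.

\subsection{Drinfeld modules}\label{S:modules}
Let $\tau$ be the $q$-th power map. For an $A$-lattice $\Lambda\subset\CI$, let $\exp_\Lambda$ be its exponential function. If $a\Lambda\subseteq\Lambda$, then $\exp_\Lambda(aX)=\phi^\Lambda_a(\exp_\Lambda(X))$ for a unique $\phi_a^\Lambda\in\CI[\tau]$. For $c\in\CI^\times$, we have
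\begin{equation}\label{E:scale}
\exp_{c\Lambda}(cX)=c\exp_\Lambda(X),\qquad \phi_a^{c\Lambda}(cX)=c\,\phi_a^\Lambda(X).
\end{equation}

The $j$-invariant of a CM point is algebraic \cite[\S4]{Gek83}. Hence CM periods exist, and by \eqref{E:scale} they are unique up to $\oK^\times$. If $\phi^\Lambda$ is defined over $\oK$, then so are its torsion points, and therefore so is the Drinfeld module of any lattice commensurable with $\Lambda$. Consequently, \textit{the CM periods of $\alpha$ depend only on the field $K(\alpha)$}.

\subsection{Drinfeld upper half plane}
For $R\in\{0\}\cup q^{\ZZ}$, let $U_R:=\{z\in\Omega : |z|_i\ge R\}$, so that $U_0=\Omega$. This is an increasing union of connected affinoid subsets of the line. Thus a holomorphic function on $U_R$ with a non-isolated zero vanishes identically \cite[Thm.~2.2.9]{FvdP04}. Moreover, $u_N$ tends to $0$ uniformly as $|z|_i\to\infty$.

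Let $\cO$ be the ring of holomorphic functions on $\Omega$. Let $\cO_N(H)$ be the subring of those which are given on some $U_R$ by a series in $H[[u_N]]$. If $a,b,d\in A$, $a\neq0$ and $d\mid N$, then
\begin{equation}\label{E:u}
u_1\Big(\frac{az+b}{d}\Big)=\frac{1}{C_{aN/d}(u_N^{-1})+\exp_C(\tpi b/d)}\in u_NK_N[[u_N]],
\end{equation}
and the coefficients lie in $K$ when $b=0$. In particular, a power series in $u_d$ over $H$ is also a power series in $u_N$ over $H$.

\subsection{Drinfeld modular forms}\label{S:forms}
For $\gamma\in\GL_2(K)$ with bottom row $(c_\gamma,d_\gamma)$, put $j(\gamma;z):=c_\gamma z+d_\gamma$ and $(f|_{k,m}\gamma)(z):=\det(\gamma)^mj(\gamma;z)^{-k}f(\gamma z)$. We abbreviate $|_{k,0}$ to $|_k$. Let $\Lambda_z:=\tpi(Az+A)$, so that $\Lambda_{\gamma z}=j(\gamma;z)^{-1}\Lambda_z$ for $\gamma\in\Gamma(1)$. Write
\[
\phi^{\Lambda_z}_\theta=\theta+g(z)\tau+\Delta(z)\tau^2.
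\]
Then $g$ and $\Delta$ are modular forms for $\Gamma(1)$ of type $0$ and of weights $q-1$ and $q^2-1$. They are defined over $K$, and they generate the graded $\CI$-algebra of forms of type $0$ for $\Gamma(1)$. Furthermore, $\Delta$ is a cusp form without zeros on $\Omega$. Gekeler's false Eisenstein series $E:=(\der^1\Delta)/\Delta$ lies in $\cO_N(K)$ and satisfies
\begin{equation}\label{E:E}
E|_{2,1}\gamma=E-\frac{c_\gamma}{\tpi\, j(\gamma;z)},\qquad\gamma\in\Gamma(1).
\end{equation}

The roots of $\phi_N^{\Lambda_z}(X)$ are the distinct numbers
\[
x_v(z):=\exp_{\Lambda_z}\big(\tpi(v_1z+v_2)/N\big),\qquad v=(v_1,v_2)\in(A/N)^2.
\]
They are additive in $v$, and \eqref{E:scale} gives $x_v|_{-1}\gamma=x_{v\gamma}$ for $\gamma\in\Gamma(1)$. For $v\ne0$, the function $1/x_v$ is an Eisenstein series of weight one whose $u_N$-expansion has coefficients in $K_N$ \cite[\S2]{Gek84}. So $x_v$ is holomorphic on $\Omega$ and has an expansion in $K_N((u_N))$. We put $x:=x_{(1,0)}$ and $y:=x_{(0,1)}$.

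Finally, for a CM point $\alpha$ with CM field $L$, let $L_N$ be the field generated over $L$ by the values at $\alpha$ of $g^{q+1}/\Delta$ and of all $gx_v^{q-1}$ and $\Delta x_v^{q^2-1}$. It is abelian over $L$ \cite[(4.5)]{Gek83}. Since $K_N/K$ is abelian, so is $K_NL_N/L$. This is needed only for Theorem \ref{T:class}.

\section{Nearly holomorphic Drinfeld modular forms}
In this section, we replace $\psi(z)$ by an independent variable $w$. After \S3.1, the map $\psi$ plays no further role.

\subsection{Forms in two variables}
For $z\ne w$ in $\Omega$, set $Y(z,w):=(\tpi z-\tpi w)^{-1}$. We regard the polynomial ring $\cO[Y]$ as a ring of functions of $(z,w)$, whose coefficients depend only on $z$. Put
\[
(F|_{k,m}\gamma)(z,w):=\det(\gamma)^mj(\gamma;z)^{-k}F(\gamma z,\gamma w).
\]
For $\gamma\in\GL_2(K)$, we have
\begin{equation}\label{E:Y}
Y(\gamma z,\gamma w)=\frac{j(\gamma;z)j(\gamma;w)}{\det\gamma}\,Y(z,w),\quad\text{and so}\quad Y|_{2,1}\gamma=Y-\frac{c_\gamma}{\tpi\,j(\gamma;z)}.
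\end{equation}
Hence the slash operators preserve $\cO[Y]$. They commute with the substitution $w=\psi(z)$, because $\psi(\gamma z)=\gamma\psi(z)$.

\begin{lemma}\label{L:identity}
Let $f_0,\dots,f_r$ be holomorphic on $U_R$. If $\sum_if_i(z)Y(z,\psi(z))^i=0$ for all $z\in U_R\cap\Omega^\psi(M)$, then every $f_i$ is zero.
\end{lemma}

\begin{proof}
Fix $\zeta\in\FF_{q^2}\setminus\FF_q$, and let $b\in K_\infty^\times$ with $|b|\ge R$. The coset $b\zeta+K_\infty$ lies in $U_R\cap\Omega^\psi(M)$ and has no isolated points. On it, $Y(z,\psi(z))$ has the constant value $c_b:=(\tpi b(\zeta-\zeta^q))^{-1}$. Therefore the holomorphic function $\sum_if_ic_b^i$ vanishes on all of $U_R$. Since $c_b$ takes infinitely many values, each $f_i$ is zero.
\end{proof}

\begin{definition}
For $k\in\ZZ$, let $\cN_k(N;H)$ be the set of $F\in\cO_N(H)[Y]$ such that $F|_k\gamma=F$ for all $\gamma\in\Gamma(N)$, and $F|_k\gamma\in\cO_N(\CI)[Y]$ for all $\gamma\in\Gamma(1)$. Let $\cM_k(N;H):=\cN_k(N;H)\cap\cO$.
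\end{definition}

The type is irrelevant here, since $\det=1$ on $\Gamma(N)$. By Lemma \ref{L:identity} and \eqref{E:u}, a form of weight $k$ for $\Gamma\supseteq\Gamma(N)$ in the sense of \S\ref{S:def}, defined over $H$, equals $F(z,\psi(z))$ for a unique $F\in\cN_k(N;H)$. Its value \eqref{E:value} at a CM point is $F(\alpha):=F(\alpha,\bar\alpha)$. We are free to replace $N$ by any monic multiple.

By \eqref{E:E} and \eqref{E:Y}, the function $E_2:=E-Y$ satisfies $E_2|_{2,1}\gamma=E_2$ for all $\gamma\in\Gamma(1)$.

\begin{lemma}\label{L:structure}
Every $F\in\cN_k(N;H)$ is a finite sum $\sum_ih_iE_2^i$ with $h_i\in\cM_{k-2i}(N;H)$.
\end{lemma}

\begin{proof}
Substituting $Y=E-E_2$ gives $F=\sum_ih_iE_2^i$ with $h_i\in\cO_N(H)$, and such an expression is unique even with coefficients in $\cO$. For $\gamma\in\Gamma(1)$, we have $F|_k\gamma=\sum_i(h_i|_{k-2i,-i}\gamma)E_2^i$. By uniqueness, $h_i|_{k-2i,-i}\gamma$ lies in $\cO_N(\CI)$, and it equals $h_i$ when $\gamma\in\Gamma(N)$.
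\end{proof}

\subsection{Maass-Shimura operators}
We read \eqref{E:MS} as the definition of an element $\delta_k^rf$ of $\cO[Y]$.

\begin{lemma}\label{L:MS}
For $f\in\cO$ and $\gamma\in\Gamma(1)$, we have $\delta_k^r(f|_k\gamma)=(\delta_k^rf)|_{k+2r,r}\gamma$. Moreover, $\delta_k^r$ maps $\cM_k(N;H)$ into $\cN_{k+2r}(N;H)$.
\end{lemma}

\begin{proof}
Define a homogeneous function of column vectors by $\hat f\left(\begin{smallmatrix}v_1\\v_2\end{smallmatrix}\right):=v_2^{-k}f(v_1/v_2)$, and write $[z]:=\left(\begin{smallmatrix}z\\1\end{smallmatrix}\right)$. For small $T$, the binomial theorem gives
\begin{align*}
\hat f\big([z]-TY[w]\big)&=(1-TY)^{-k}f\Big(z+\frac{T}{\tpi(1-TY)}\Big)\\
&=\sum_{n\ge0}\frac{(\der^nf)(z)\,T^n}{(1-TY)^{k+n}}=\sum_{r\ge0}(\delta_k^rf)(z,w)\,T^r.
\end{align*}
Replacing $f$ by $f|_k\gamma$ replaces $\hat f$ by $\hat f\circ\gamma$. By \eqref{E:Y},
\[
\gamma\big([z]-TY(z,w)[w]\big)=j(\gamma;z)\Big([\gamma z]-\frac{T\det\gamma}{j(\gamma;z)^2}\,Y(\gamma z,\gamma w)[\gamma w]\Big).
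\]
Applying $\hat f$ and comparing coefficients of $T^r$ proves the first assertion. The second follows from the first, since the identity $u_N(z+T/\tpi)=u_N(z)/(1+u_N(z)\exp_C(T/N))$ shows that each $\der^n$ preserves $\cO_N(H)$ and $\cO_N(\CI)$.
\end{proof}

\section{Special values at CM points}
We first express holomorphic forms through torsion points. We then show that, at a given CM point, a nearly holomorphic form may be replaced by a holomorphic one.

\subsection{Interpolation on torsion points}
Give $g,\Delta,x,y$ the weights $q-1$, $q^2-1$, $-1$, $-1$. Let $\mathcal{R}_k(N;H)$ be the $H$-span of the monomials of weight $k$ in $g,\Delta,\Delta^{-1},x,y$.

\begin{proposition}\label{P:Lagrange}
If $K_N\subseteq H$, then $\cM_k(N;H)\subseteq\mathcal{R}_k(N;H)$.
\end{proposition}

\begin{proof}
Let $f\in\cM_k(N;H)$. The polynomial $Q_z(X):=\phi_N^{\Lambda_z}(X)/(NX)$ has coefficients in $K[g,\Delta]$. It takes the value $1$ at $0$ and vanishes at every other $N$-torsion point. Consider
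\begin{equation}\label{E:Lagrange}
P_z(X_1,X_2):=\sum_{\gamma\in\Gamma(N)\backslash\Gamma(1)}(f|_k\gamma)(z)\,Q_z\big(X_1-x_{(1,0)\gamma}(z)\big)\,Q_z\big(X_2-x_{(0,1)\gamma}(z)\big).
\end{equation}
At $(X_1,X_2)=(x(z),y(z))$ only the trivial coset contributes, so $f(z)=P_z(x(z),y(z))$.

Let $\gamma'\in\Gamma(1)$ and $J:=j(\gamma';z)$. By \eqref{E:scale}, we have $Q_{\gamma'z}(X/J)=Q_z(X)$. The change of index $\gamma\mapsto\gamma\gamma'$ in \eqref{E:Lagrange} therefore gives
\[
P_{\gamma'z}(X_1/J,X_2/J)=J^kP_z(X_1,X_2).
\]
Thus the coefficient of $X_1^aX_2^b$ in $P_z$ is invariant under $\Gamma(1)$ in weight $k+a+b$ and type $0$. It is holomorphic on $\Omega$ and has an expansion in $\CI((u_N))$, so its product with a high power of $\Delta$ is a modular form for $\Gamma(1)$. Hence this coefficient is a combination of monomials of weight $k+a+b$ in $g,\Delta,\Delta^{-1}$, and $f\in\mathcal{R}_k(N;\CI)$.

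Write $f=\sum_\nu c_\nu m_\nu$ with $c_\nu\in\CI$ and monomials $m_\nu$ of weight $k$. The expansions of $f$ and of the $m_\nu$ lie in $H((u_N))$. Choose an $H$-linear projection $\epsilon:\CI\to H$ and apply it to the coefficient of each power of $u_N$. We obtain $f=\sum_\nu\epsilon(c_\nu)m_\nu$ on some $U_R$, and hence on $\Omega$.
\end{proof}

\subsection{Algebraic special values}
Fix a CM point $\alpha$ with CM field $L$. Choose an equation $a_2\alpha^2+a_1\alpha+a_0=0$ over $A$ with $a_2\neq0$; then also $a_0\ne0$. In this subsection, we assume that $a_0a_2$ divides $N$.

\begin{lemma}[{cf.~Shimura \cite[Lem.~12.3]{Shi07}}]\label{L:Shimura}
There is a form $G\in\cM_2(N;LK_N)$ with $G(\alpha)=E_2(\alpha)$.
\end{lemma}

\begin{proof}
For $\rho\in\Mat_2(A)$ with $\det\rho\mid N$, put $G_\rho:=E_2|_{2,1}\rho-E_2$. Row reduction gives $\rho\in\Gamma(1)\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,b,d\in A$ and $ad\mid N$. By \eqref{E:Y} the terms in $Y$ cancel, and by \eqref{E:u},
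\[
G_\rho=\frac adE\Big(\frac{az+b}{d}\Big)-E(z)\in\cO_N(K_N).
\]
For $\gamma\in\Gamma(1)$, the function $G_\rho|_{2,1}\gamma=G_{\rho\gamma}$ is of the same kind. If $\gamma\in\Gamma(N)$, then $\rho\gamma\rho^{-1}\in\Gamma(1)$, and so $G_{\rho\gamma}=G_\rho$. Hence $G_\rho\in\cM_2(N;K_N)$.

Now take $\rho=\left(\begin{smallmatrix}-a_1&-a_0\\a_2&0\end{smallmatrix}\right)$. It fixes $\alpha$ and $\bar\alpha$, and we have $j(\rho;\alpha)=a_2\alpha$ and $\det\rho=a_0a_2=a_2^2\alpha\bar\alpha$. Thus $G_\rho(\alpha)=(\bar\alpha/\alpha-1)E_2(\alpha)$. Since $\bar\alpha\ne\alpha$, we may take $G:=(\bar\alpha/\alpha-1)^{-1}G_\rho$.
\end{proof}

\begin{theorem}\label{T:poly}
For every $F\in\cN_k(N;H)$, there is an $f\in\mathcal{R}_k(N;HLK_N)$ with $F(\alpha)=f(\alpha)$. Consequently, if $\omega$ is a CM period of $\alpha$ and $\phi$ is the Drinfeld module with lattice $\omega(A\alpha+A)$, then $F(\alpha)/(\omega/\tpi)^k$ lies in the field generated over $HLK_N$ by the coefficients of $\phi_\theta$ and the $N$-torsion points of $\phi$.
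\end{theorem}

\begin{proof}
With $h_i$ as in Lemma \ref{L:structure} and $G$ as in Lemma \ref{L:Shimura}, put $f:=\sum_ih_iG^i$. Then $f(\alpha)=F(\alpha)$ and $f\in\cM_k(N;HLK_N)$, so Proposition \ref{P:Lagrange} gives the first assertion.

Let $c:=\omega/\tpi$, so that $\phi$ has lattice $c\Lambda_\alpha$. By \eqref{E:scale}, we have $\phi_\theta=\theta+c^{1-q}g(\alpha)\tau+c^{1-q^2}\Delta(\alpha)\tau^2$, and $cx(\alpha)$ and $cy(\alpha)$ are $N$-torsion points of $\phi$. The second assertion follows because every monomial in $f$ has weight $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
Choose $N$ divisible by $a_0a_2$, by $N'$ and by the levels of $F_1$ and $F_2$. Let $k$ be their weight. By Theorem \ref{T:poly}, each $F_i(\alpha)y(\alpha)^k$ is a polynomial over $LK_N$ in the values at $\alpha$ of $gy^{q-1}$, $(\Delta y^{q^2-1})^{\pm1}$ and $x/y$. It remains to show that $s:=x(\alpha)/y(\alpha)$ lies in $L_N$.

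If $g(\alpha)\ne0$, put $n:=q$. Otherwise put $n:=q^2$; in this case $\FF_{q^2}$ commutes with $\phi_\theta^{\Lambda_\alpha}$ and so preserves $\Lambda_\alpha$. In both cases $\FF_n\subset L$. Since $x+y=x_{(1,1)}$, the definition of $L_N$ shows that it contains $a:=s^{n-1}$ and $b:=(s+1)^{n-1}$. We have $as+1=(s+1)^n=b(s+1)$. If $a\ne b$, this gives $s\in L_N$. If $a=b$, it gives $a=1$, and then $s\in\FF_n\subset L$.
\end{proof}

\subsection{Algebraic independence of special values}
The last ingredient concerns periods only. It is proved in Appendix A.

\begin{theorem}[Chang \cite{Cha12}]\label{T:periods}
Let $L_1,\dots,L_\ell$ be distinct CM fields with CM periods $\omega_1,\dots,\omega_\ell$, where $\ell\geq1$. Then $\tpi,\omega_1,\dots,\omega_\ell$ are algebraically independent over $\oK$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (i) is Theorem \ref{T:poly} with $H=\oK$ and $N$ sufficiently divisible. Under the hypotheses of (ii), it shows that the $F(\alpha_i)$ are algebraically independent if and only if the $\omega_i/\tpi$ are. When the CM fields are distinct, this holds by Theorem \ref{T:periods}. When $K(\alpha_i)=K(\alpha_j)$ for some $i\ne j$, it fails, because $\omega_i/\omega_j\in\oK$ by \S\ref{S:modules}. The assertion on $\delta_k^rf$ follows from Lemma \ref{L:MS}.
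\end{proof}

\appendix
\section{Proof of Theorem \ref{T:periods}}
We exhibit power series whose values at $t=\theta$ lie in $\oK(\tpi,\omega_1,\dots,\omega_\ell)$. A Frobenius element then shows that these series generate a field of transcendence degree at least $\ell+1$.

\subsection{From functions to values}
For $f=\sum c_it^i\in\CI[[t]]$ and $n\in\ZZ$, put $f^{(n)}:=\sum c_i^{q^n}t^i$. The following is the only transcendence result that we quote.

\begin{theorem}[{\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}}]\label{T:ABP}
Let $\Phi$ be a square matrix over $\oK[t]$ whose determinant vanishes at most at $t=\theta$. Let $\Psi$ be a column vector of series in $\CI[[t]]$, convergent for $|t|\le1$, with $\Psi^{(-1)}=\Phi\Psi$. Then the entries of $\Psi$ are entire. Moreover, every $\oK$-linear relation among the entries of $\Psi(\theta)$ is the value at $t=\theta$ of a $\oK[t]$-linear relation among the entries of $\Psi$.
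\end{theorem}

As Papanikolas observed \cite[\S5]{Pap08}, it follows that
\begin{equation}\label{E:trdeg}
\trdeg_{\oK}\oK(\Psi(\theta))\ge\trdeg_{\oK(t)}\oK(t)(\Psi).
\end{equation}
Indeed, adjoin the entry $1$ to $\Psi$ and apply the theorem to $\Psi^{\otimes n}$. Independent relations have independent lifts. So the $\oK$-span of the monomials of degree at most $n$ in $\Psi(\theta)$ has dimension at least that of the $\oK(t)$-span of the same monomials in $\Psi$. For large $n$, these dimensions are polynomials in $n$ whose degrees are the two sides of \eqref{E:trdeg}.

\subsection{Anderson generating functions}
Let $L$ be a CM field, and let $O=A+A\beta$ be the integral closure of $A$ in $L$. After multiplying its CM period $\omega$ by an element of $\oK^\times$, we may assume that the Drinfeld module $\phi$ with lattice $\Lambda:=\omega O$ is given by
\[
\phi_\theta=\theta+\kappa\tau-\tau^2,\qquad\kappa\in\oK.
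\]
Then $\phi_a\in\oK[\tau]$ for every $a\in O$. For $\lambda\in\Lambda$, put
\[
f_\lambda:=\sum_{n\ge0}\exp_\Lambda(\lambda/\theta^{n+1})\,t^n\in\oK[[t]].
\]
We have $f_{\theta\lambda}=tf_\lambda$, and $f_{a\lambda}$ is obtained by applying $\phi_a$ to the coefficients of $f_\lambda$. In particular,
\begin{equation}\label{E:AGF}
(t-\theta)f_\lambda=\kappa f_\lambda^{(1)}-f_\lambda^{(2)}.
\end{equation}
Since $\exp_\Lambda(X)\equiv X\bmod X^q$, the series $f_\lambda-\lambda/(\theta-t)$ and $f_\lambda^{(n)}$, for $n\ge1$, converge at $t=\theta$. The map $\eta(\lambda):=f_\lambda^{(1)}(\theta)$ is $A$-linear, and \eqref{E:AGF} gives $f_\lambda^{(2)}(\theta)=\kappa\eta(\lambda)+\lambda$.

We also need the entire function $W:=(-\theta)^{-q/(q-1)}\prod_{n\ge1}(1-t/\theta^{q^n})$. It satisfies $W^{(-1)}=(t-\theta)W$ and $W(\theta)=-1/\tpi$ \cite[\S3.1.2]{ABP04}.

\begin{lemma}\label{L:values}
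The matrix $B:=\begin{pmatrix}f_\omega&f_{\beta\omega}\\ f_\omega^{(1)}&f_{\beta\omega}^{(1)}\end{pmatrix}$ is invertible, and $\eta(\Lambda)\subset\oK(\tpi,\omega)$.
\end{lemma}

\begin{proof}
We begin with Anderson's proof of the Legendre relation (cf.~\cite{Pel08}). The constant term of $D:=\det B$ is the Moore determinant of an $\FF_q$-basis of the $\theta$-torsion, so $D\ne0$. By \eqref{E:AGF}, we have $D^{(1)}=(t-\theta)D$. Hence $WD^{(1)}$ is invariant under twisting. As it converges for $|t|\le1$, it is a non-zero element of $\FF_q[t]$. Evaluating at $t=\theta$ gives
\begin{equation}\label{E:Legendre}
\beta\omega\,\eta(\omega)-\omega\,\eta(\beta\omega)\in K^\times\tpi.
\end{equation}
In particular, $\eta$ and the inclusion $\Lambda\to\CI$ form a basis of $\Hom_A(\Lambda,\CI)$.

Next, $f_{\beta\lambda}^{(1)}$ is a $\oK$-linear combination of the $f_\lambda^{(n)}$ with $n\ge1$. By the twists of \eqref{E:AGF}, it is a $\oK[t]$-linear combination of $f_\lambda^{(1)}$ and $f_\lambda^{(2)}$, with coefficients independent of $\lambda$. Thus there are $a,b\in\oK$ with $\eta(\beta\lambda)=a\eta(\lambda)+b\lambda$ for all $\lambda\in\Lambda$. In the above basis, $\beta$ therefore acts by a triangular matrix with diagonal entries $a$ and $\beta$. Its trace is $\beta+\bar\beta$, so $a=\bar\beta$. Now \eqref{E:Legendre} reads
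\[
(\beta-\bar\beta)\,\omega\,\eta(\omega)-b\omega^2\in K^\times\tpi.
\]
Since $\beta\ne\bar\beta$, both $\eta(\omega)$ and $\eta(\beta\omega)$ lie in $\oK(\tpi,\omega)$.
\end{proof}

\subsection{A Frobenius element}
We attach an index $i$ to the objects of \S A.2 formed with $L_i$. The first half of the next lemma is the familiar lifting of Frobenius to an endomorphism (cf.~\cite{Hay79}).

\begin{lemma}\label{L:Frob}
Let $K':=K(\kappa_1,\dots,\kappa_\ell)$. There exist $\sigma\in\Aut(\oK/K')$ and non-zero elements $\mu_i\in O_i$ with the following properties.
\begin{itemize}
\item[(i)] For each $i$, $\sigma$ acts on the $\theta$-power torsion of $\phi_i$ as the endomorphism $\mu_i$.
\item[(ii)] The numbers $\mu_1\bar\mu_1,\ \mu_1/\bar\mu_1,\dots,\mu_\ell/\bar\mu_\ell$ are multiplicatively independent.
\end{itemize}
\end{lemma}

\begin{proof}
Infinitely many primes of $A$ split completely in $L_1\cdots L_\ell$. Choose a place $\fP$ of $\oK$ above one of them, such that $\theta$ is a unit and every $\kappa_i$ is integral at $\fP$. Let $\fp_i$ be the prime of $O_i$ below $\fP$. Since the class group of $O_i$ is finite, some positive power of $\fp_i$ has a generator $\mu_i$.

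We fix $i$ and omit it from the notation. All torsion points of $\phi$ are integral at $\fP$, because $\phi_\theta$ has integral coefficients and leading coefficient $-1$. For non-zero $a\in O$, the relation $\phi_a\phi_\theta=\phi_\theta\phi_a$ shows that the leading coefficient of $\phi_a$ lies in $\FF_{q^2}^\times$. The roots of $\phi_a$ are torsion points, so $\phi_a$ has integral coefficients.

The $\fp$-power torsion of $\phi$ is isomorphic to $L_\fp/O_\fp$, whose proper $O$-submodules are finite. The points reducing to $0$ form a submodule. It is infinite, since the reduction of $\phi_{\mu^n}(X)$ is divisible by $X^{q^n}$. Hence all roots of $\phi_\mu$ reduce to $0$, that is, $\phi_\mu\equiv c\tau^d\pmod{\fP}$ with $c\in\FF_{q^2}^\times$ and $d\ge1$.

Replacing each $\mu_i$ by a suitable power, we may assume that $c=1$, that $d$ is the same for all $i$, and that $\FF_{q^d}$ contains the residue field of $K'$ at $\fP$. Choose $\sigma\in\Aut(\oK/K')$ which fixes $\fP$ and induces the $q^d$-th power map on its residue field. If $\xi$ is a $\theta^n$-torsion point of $\phi$, then $\sigma(\xi)$ and $\phi_\mu(\xi)$ are roots of $\phi_{\theta^n}$ with the same reduction. The derivative $\theta^n$ of this polynomial is a unit, so they are equal. This proves (i).

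Since $\fp_i\ne\bar\fp_i$, the element $\bar\mu_i$ is a unit at $\fp_i$ while $\mu_i$ is not. So the numbers in (ii) are not roots of unity, and they give non-zero vectors in $\mathbb{Q}\otimes_{\ZZ}(L_1\cdots L_\ell)^\times$. The Galois group of $L_1\cdots L_\ell/K$ fixes $\mu_1\bar\mu_1$ and acts on $\mu_i/\bar\mu_i$ through the quadratic character of $L_i$. These $\ell+1$ characters are distinct, so the vectors are linearly independent. This proves (ii).
\end{proof}

\subsection{End of the proof}
By \eqref{E:AGF}, for $\lambda\in\Lambda_i$ we have
\[
\begin{pmatrix}Wf_\lambda^{(1)}\\ Wf_\lambda^{(2)}\end{pmatrix}^{(-1)}=\begin{pmatrix}\kappa_i&-1\\ t-\theta&0\end{pmatrix}\begin{pmatrix}Wf_\lambda^{(1)}\\ Wf_\lambda^{(2)}\end{pmatrix}.
\]
Let $\Psi$ be the column formed by $W$ and by these vectors for $\lambda\in\{\omega_i,\beta_i\omega_i\}$ and $1\le i\le\ell$. It satisfies the hypotheses of Theorem \ref{T:ABP}, with a block diagonal matrix $\Phi$ of determinant $(t-\theta)^{2\ell+1}$. By Lemma \ref{L:values}, the entries of $\Psi(\theta)$ lie in $\oK(\tpi,\omega_1,\dots,\omega_\ell)$. By \eqref{E:AGF}, the field $\oK(t)(\Psi)$ contains the field $\mathcal{F}$ generated over $\oK(t)$ by the entries of $B_1,\dots,B_\ell$. In view of \eqref{E:trdeg}, it suffices to prove that $\trdeg_{\oK(t)}\mathcal{F}\ge\ell+1$.

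Let $\sigma$ act on $\oK((t))$ through the coefficients, and extend it to an algebraic closure $\mathcal{K}$ of $\oK((t))$. Let $\iota:\oK\to\mathcal{K}$ be an $\FF_q$-embedding with $\iota(\theta)=t$. By Lemma \ref{L:Frob}(i), we have $\sigma(f_\lambda)=f_{\mu_i\lambda}$ for $\lambda\in\Lambda_i$. Hence
\[
\sigma(B_i)=B_i\,\iota(S_i),
\]
where $S_i\in\Mat_2(A)$ is the matrix of multiplication by $\mu_i$ in the basis $1,\beta_i$. This matrix has eigenvectors $e_i,e_i'\in L_i^2$ with eigenvalues $\mu_i,\bar\mu_i$. Since $B_i$ is invertible, we may choose non-zero coordinates $s_i$ of $B_i\iota(e_i)$ and $s_i'$ of $B_i\iota(e_i')$. They are algebraic over $\mathcal{F}$. As $\sigma^2$ fixes the quadratic extension $\iota(L_i)$ of $\FF_q(t)$ pointwise, we get
\[
\sigma^2(s_i)=\iota(\mu_i)^2s_i,\qquad\sigma^2(s_i')=\iota(\bar\mu_i)^2s_i'.
\]
By Lemma \ref{L:Frob}(ii), the monomials in the $\ell+1$ elements
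\[
s_1s_1',\quad s_1/s_1',\ \dots,\ s_\ell/s_\ell'
\]
are eigenvectors of $\sigma^2$ with pairwise distinct eigenvalues. They are therefore linearly independent over the fixed field of $\sigma^2$, which contains these eigenvalues and $K'(t)$. So the $\ell+1$ elements are algebraically independent over $K'(t)$, and hence over its algebraic extension $\oK(t)$. This proves Theorem \ref{T:periods}. \qed

\begin{thebibliography}{FvdP04}

\bibitem[ABP04]{ABP04} G. W. Anderson, W. D. Brownawell, and M. A. Papanikolas, \textit{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem[Cha12]{Cha12} C.-Y. Chang, \textit{Special values of Drinfeld modular forms and algebraic independence}, Math. Ann. \textbf{352} (2012), 189--204.

\bibitem[CP12]{CP12} C.-Y. Chang and M. A. Papanikolas, \textit{Algebraic independence of periods and logarithms of Drinfeld modules} (with an appendix by B. Conrad), J. Amer. Math. Soc. \textbf{25} (2012), 123--150.

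\bibitem[CG23]{CG23} Y.-T. Chen and O. Gezmi\c{s}, \textit{Nearly holomorphic Drinfeld modular forms and their special values at CM points}, arXiv:2309.01761, version of September 2023.

\bibitem[CG25]{CG25} Y.-T. Chen and O. Gezmi\c{s}, \textit{On special values of meromorphic Drinfeld modular forms of arbitrary rank at CM points}, arXiv:2512.04490, 2025.

\bibitem[Fra11]{Fra11} C. Franc, \textit{Nearly rigid analytic modular forms and their values at CM points}, Ph.D. thesis, McGill University, 2011.

\bibitem[FvdP04]{FvdP04} J. Fresnel and M. van der Put, \textit{Rigid Analytic Geometry and its Applications}, Birkh\"{a}user, Boston, 2004.

\bibitem[Gek83]{Gek83} E.-U. Gekeler, \textit{Zur Arithmetik von Drinfeld-Moduln}, Math. Ann. \textbf{262} (1983), 167--182.

\bibitem[Gek84]{Gek84} E.-U. Gekeler, \textit{Modulare Einheiten f\"{u}r Funktionenk\"{o}rper}, J. Reine Angew. Math. \textbf{348} (1984), 94--115.

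\bibitem[Gek86]{Gek86} E.-U. Gekeler, \textit{Drinfeld Modular Curves}, Lecture Notes in Math. 1231, Springer, 1986.

\bibitem[Gek88]{Gek88} E.-U. Gekeler, \textit{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

\bibitem[GV25]{GV25} O. Gezmi\c{s} and S. C. Venkata, \textit{On nearly holomorphic Drinfeld modular forms for admissible coefficient rings}, arXiv:2503.01357, 2025.

\bibitem[Gos96]{Gos96} D. Goss, \textit{Basic Structures of Function Field Arithmetic}, Springer, Berlin, 1996.

\bibitem[Hay79]{Hay79} D. Hayes, \textit{Explicit class field theory in global function fields}, in: Studies in Algebra and Number Theory, Academic Press, 1979, 173--217.

\bibitem[MN26]{MN26} A. Maurischat and C. Namoijam, \textit{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699, 2026.

\bibitem[Pap08]{Pap08} M. A. Papanikolas, \textit{Tannakian duality for Anderson-Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

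\bibitem[Pel08]{Pel08} F. Pellarin, \textit{Aspects de l'ind\'{e}pendance alg\'{e}brique en caract\'{e}ristique non nulle}, S\'{e}minaire Bourbaki, Ast\'{e}risque \textbf{317} (2008), 205--242.

\bibitem[Shi75]{Shi75} G. Shimura, \textit{On some arithmetic properties of modular forms of one and several variables}, Ann. of Math. (2) \textbf{102} (1975), 491--515.

\bibitem[Shi07]{Shi07} G. Shimura, \textit{Elementary Dirichlet Series and Modular Forms}, Springer, New York, 2007.

\bibitem[Zag08]{Zag08} D. Zagier, \textit{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Universitext, Springer, Berlin, 2008, 1--103.

\end{thebibliography}
\end{document}
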